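\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{{\sf id}}
\newcommand{\Aut}{{\sf Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Holomorphic semigroups with dense orbits]{Holomorphic semigroups of $\C^n$ with dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\phi_t)$ be a holomorphic semigroup without fixed points. In the unit disc and in the plane its orbits leave every compact set, and a Koenigs function turns it into a translation. We prove that on $\C^n$, $n\geq 2$, the opposite behavior occurs: there is a nowhere vanishing complete holomorphic vector field whose time-one map is ergodic for the Lebesgue measure and whose time-$t$ map has a dense orbit for every complex $t\neq 0$. Such fields are generic among the limits of fields conjugate to a constant one. We also prove that the holomorphic flows of $\C^2$ cannot be classified by countable structures. Finally, we construct a proper flow on $\C^3$ which has neither a Koenigs function nor a non-constant holomorphic first integral. All these dimensions are optimal.
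\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

A {\sl holomorphic semigroup} on a complex manifold is a continuous family $(\phi_t)_{t\geq 0}$ of holomorphic self-maps such that $\phi_0=\id$ and $\phi_{s+t}=\phi_s\circ\phi_t$. It is obtained by integrating a holomorphic vector field $G$, its {\sl generator}, whose trajectories exist for all positive times.

In the unit disc $\D$, when $G$ has no zeros, the theory rests on two classical facts. All orbits converge to one boundary point, the Denjoy-Wolff point, and there is a {\sl Koenigs function}, that is, a holomorphic function $h$ with $h\circ\phi_t=h+t$. Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer \cite{BCDGZ} showed that the shape of $h(\D)$ decides whether the convergence is tangential. The delicate case in their work is the one where the translates of $h(\D)$ fill the plane, so that the semigroup is modeled on the translations of $\C$. Semigroups of the ball also have models, which live on increasing unions of balls \cite{AB}. The basic non-hyperbolic manifold of this kind is $\C^n$, and in this paper we examine the two classical facts there.

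Every holomorphic semigroup of $\C^n$ extends to a {\sl flow}, by which we mean a holomorphic action $(\phi_t)_{t\in\C}$ of the additive group $\C$ (see \cite{For, AFR}). A flow is {\sl free} if $\phi_t$ has no fixed point for $t\neq0$. It is {\sl proper} if $\phi_t\to\infty$ uniformly on compacta as $t\to\infty$ in $\C$. The basic example is the translation flow
\[
T_t(z):=z+te_1 .
\]
Unless otherwise stated, two flows are called conjugate if they are conjugate by an element of $\Aut(\C^n)$, the group of holomorphic automorphisms.

The results known in low dimension are rigidity theorems. Free algebraic actions of $\C$ are conjugate to $T$ on $\C^2$, by Rentschler \cite{Re}, and on $\C^3$, by Kaliman \cite{Ka}. Winkelmann \cite{Wi} found free counterexamples on $\C^4$ and proper ones on $\C^5$. On $\C^2$, Suzuki \cite{Su} classified the flows of polynomial automorphisms and the flows with a meromorphic first integral, and Brunella \cite{Bru} classified all flows with polynomial generator. Each flow in these lists is semiconjugate, by a non-constant meromorphic function, to a group of M\"obius transformations. This leaves the following question:

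\smallskip

{\sl Must a free flow on $\C^2$, or a proper flow on $\C^3$, be conjugate to a translation? If not, how complicated can the orbits be, and can the flows of $\C^2$ still be classified?}

\smallskip

Let $\T$ be the set of flows on $\C^n$ which are conjugate to $T$, and let $\F$ be its closure for the uniform convergence on compacta of $\C\times\C^n$. The elements of $\F$ are flows, and $\F$ is a Baire space. We say that a {\sl generic} flow in $\F$ has a property if the property holds on a dense $G_\delta$ subset. Our first main result is the following.

\begin{theorem}\label{main1}
Let $n\geq 2$. A generic flow $\phi\in\F$ has the following properties:
\begin{enumerate}
\item $\phi$ is free; in particular its generator has no zeros,
\item there are sequences of integers $m_j\to+\infty$ and $k_j\to+\infty$ such that $\phi_{m_j}\to\id$ and $\phi_{k_j}\to\infty$ uniformly on compacta,
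\item $\phi_1$ is ergodic for the Lebesgue measure, and $\{\phi_m(z):m\in\N\}$ is dense in $\C^n$ for almost every $z$,
\item for every $t\in\C\setminus\{0\}$, the set $\{\phi_{mt}(z):m\in\N\}$ is dense in $\C^n$ for all $z$ in a dense $G_\delta$ set.
\end{enumerate}
\end{theorem}

Here ergodic means that every invariant measurable set is null or has null complement. We know of no earlier example of a flow on $\C^n$, $n\geq2$, with a dense orbit, even for complex time. Single automorphisms with dense orbits are known to be abundant \cite{FS, ArL}, but they are obtained by perturbing one map, and the perturbed map need not belong to a flow.

\begin{corollary}\label{cor1}
A flow as in Theorem \ref{main1} has no invariant closed analytic curve. If $t\neq0$, $A$ is a M\"obius transformation and $h$ is a meromorphic function with $h\circ\phi_t=A\circ h$, then $h$ is constant.
\end{corollary}

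The proof follows the conjugation method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}. That method usually needs a periodic flow which commutes with many automorphisms, and on $\C^2$ there are too few of them. Instead, we go back and forth between two kinds of flows: a translation is close to a rotation about a distant axis, and such a rotation is close to a screw motion, which is again conjugate to a translation. Ergodicity needs more freedom. We show that automorphisms which almost commute with $T$ can imitate the exponential map on the space of orbits, and that compositions of exponentials satisfy a one-dimensional analogue of the Anders\'en-Lempert theorem \cite{AL}. The idea of rearranging small cubes by shears and exponentials goes back to Rosay and Rudin \cite{RR}.

The second result says that the classification theorems quoted above have no counterpart for general flows. A {\sl countable structure} is a structure on $\N$ for a fixed countable language. Sequences of complex numbers and countable groups can be encoded in this way.

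\begin{theorem}\label{main2}
Let $n\geq2$. Every class of topological conjugacy is meager in $\F$. On the other hand, a Borel map which assigns a countable structure to each flow in $\F$, and isomorphic structures to conjugate flows, sends a dense $G_\delta$ set into a single isomorphism class. Hence the flows of $\C^n$ cannot be classified by countable structures, up to either holomorphic or topological conjugacy.
\end{theorem}

This rests on Hjorth's theory of turbulence \cite{Hj}, as does the analogous theorem of Foreman and Weiss \cite{FW} for measure preserving transformations.

Finally, one may assume that the flow is proper, which is the strongest analogue of the Denjoy-Wolff theorem, and ask only for a Koenigs function.

\begin{theorem}\label{main3}
Every proper flow on $\C^2$ is conjugate to $T$. For every $n\geq3$ there is a proper flow on $\C^n$ which has no Koenigs function and whose invariant holomorphic functions are all constant.
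\end{theorem}

The first assertion is classical, and it is included to show that the second is sharp. The orbit space in our example is a long $\C^{n-1}$ without holomorphic functions, of the kind built by Boc Thaler and Forstneri\v c \cite{BF} following Wold \cite{W2, W3}. The new point is that such a manifold is the base of a principal $\C$-bundle with total space $\C^n$.

Section \ref{examples} contains the explicit flows from which everything is built, and Section \ref{prel} collects preliminaries. In Section \ref{core} we approximate piecewise translations by automorphisms which almost commute with $T$, and we deduce the estimate behind ergodicity. The theorems are proved in Section \ref{proofs}.

\section{Examples}\label{examples}

From now on $n\geq2$. We write points of $\C^n$ as $(x,y)$, with $x=(x_1,\dots,x_{n-1})\in\C^{n-1}$ and $y\in\C$. For $\Psi\in\Aut(\C^n)$ and a flow $\phi$ we let
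\[
(\Psi^*\phi)_t:=\Psi^{-1}\circ\phi_t\circ\Psi .
\]
Convergence of maps always means uniform convergence on compacta. By the continuous dependence of solutions of differential equations, a sequence of flows converges to a given flow if and only if the generators converge to its generator.

\begin{example}\label{ex-basic}
Let $\lambda$ be an entire function of one variable and let $\varepsilon\in\C$. Consider the vector field
\[
G_{\lambda,\varepsilon}:=\bigl(1+\lambda(y)x_1\bigr)\frac{\partial}{\partial x_1}+\varepsilon\frac{\partial}{\partial y}.
\]
Along a trajectory $y(t)=y(0)+\varepsilon t$, and $x_1(t)$ solves a linear equation with entire coefficients. So $G_{\lambda,\varepsilon}$ generates a flow $\psi$. If $\varepsilon\neq0$, the map $(t,x)\mapsto\psi_t(x,0)$ is a biholomorphism from $\C\times\C^{n-1}$ onto $\C^n$, and it conjugates $T$ to $\psi$. Thus $\psi\in\T$. Letting $\varepsilon\to0$, we see that $\psi\in\F$ for $\varepsilon=0$ as well.
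\end{example}

\begin{example}\label{ex-screw}
For $M\in\C\setminus\{0\}$ and $c\in\C$, let $\sigma^{M,c}\in\F$ be the flow given by $\lambda\equiv2\pi i/M$ and $\varepsilon=c/M$. It maps $x_1$ to $e^{\lambda t}x_1+(e^{\lambda t}-1)/\lambda$. Therefore
\[
\sigma^{M,c}_M(x,y)=(x,y+c),\qquad\text{while}\qquad \lim_{M\to\infty}\sigma^{M,c}=T .
\]
\end{example}

\begin{example}\label{ex-period}
Fix $y_0\in\C$ and $\rho>0$. For $r>0$ let $P_r(y):=re^{4(y-y_0)/\rho}$, and let $\psi^r\in\F$ be the flow given by $\lambda=2\pi i/P_r$ and $\varepsilon=0$. The point $(x,y)$ is fixed by $\psi^r_s$ for $s=P_r(y)$. Since $|\log2+i\pi|<4$, the values of $P_r$ on the disc $\{|y-y_0|<\rho\}$ cover the annulus $\{r\leq|s|\leq2r\}$. Moreover $\psi^r\to T$ as $r\to+\infty$.
\end{example}

\begin{example}\label{ex-exp}
For $M\in\N$, $M\geq1$, let $\Phi_M(x,y):=(\xi,x_2,\dots,x_{n-1},\eta)$, where
\[
\xi:=x_1+My,\qquad \eta:=\Bigl(1-\frac{x_1}{M}\Bigr)e^{\xi/M}.
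\]
This is an automorphism, since $x_1=M(1-\eta e^{-\xi/M})$ and $y=(\xi-x_1)/M$. The vector field
\[
\Bigl(1-\frac{x_1}{M}\Bigr)\frac{\partial}{\partial x_1}+\frac{x_1}{M^2}\frac{\partial}{\partial y}
\]
sends $\xi$ to $1$ and $\eta$ to $0$, so it generates $\Phi_M^*T$. Hence $\Phi_M^*T\to T$ as $M\to+\infty$. Also, since $(1-u)e^u=1+O(u^2)$, we have
\begin{equation}\label{eq-eta}
\eta=e^y+O(M^{-2})
\end{equation}
uniformly on compacta.
\end{example}

\section{Preliminaries on flows, densities and Runge domains}\label{prel}

\subsection{The space $\F$}
The group law passes to limits, so $\F$ consists of flows. It is a closed subset of a separable Fr\'echet space, hence a Polish space. The group $\Aut(\C^n)$, with the convergence of maps and of their inverses, is a Polish group. It acts continuously on $\F$, and the orbit $\T$ is dense.

\begin{lemma}\label{lem-dense}
Let $\mathfrak U$ be a family of subsets of $\F$ such that $\Psi^*\U\in\mathfrak U$ for all $\U\in\mathfrak U$ and $\Psi\in\Aut(\C^n)$. If $T$ belongs to the closure of every member of $\mathfrak U$, then every member of $\mathfrak U$ is dense in $\F$.
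\end{lemma}

\begin{proof}
Let $\U\in\mathfrak U$. Since $T$ is in the closure of $(\Psi^{-1})^*\U$, the flow $\Psi^*T$ is in the closure of $\U$. This holds for every $\Psi$.
\end{proof}

\subsection{Densities and ergodicity}
We write $\|\cdot\|$ for the $L^1$ norm with respect to the Lebesgue measure $dV$, and $L^1_0$ for the functions in $L^1(\C^n)$ with integral zero. Let $H$ be an injective holomorphic map from an open set $W\subset\C^n$ to $\C^n$, and let $f\in L^1(\C^n)$ vanish outside $W$. We denote by $H_*f$ the density of the image of the measure $f\,dV$ under $H$. This operation preserves the norm and the integral.

If automorphisms $\Psi_j$ converge to $H$ on $W$, then $\Psi_j^{-1}\to H^{-1}$ on $H(W)$ by Rouch\'e's theorem, and
\begin{equation}\label{eq-cont}
\|(\Psi_j)_*f-H_*f\|\to0 .
\end{equation}
Indeed, for $f$ continuous with compact support in $W$ this follows from the convergence of the inverses and of their Jacobians. The general case follows by density.

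For a flow $\phi$ and $f\in L^1(\C^n)$ define
\[
N(\phi,f):=\inf\Bigl\{\Bigl\|\frac1q\sum_{k=0}^{q-1}(\phi_{km})_*f\Bigr\|: m,q\geq1\text{ integers}\Bigr\}.
\]
By \eqref{eq-cont}, $N$ is upper semicontinuous in $\phi$. Moreover,
\begin{equation}\label{eq-N}
|N(\phi,f)-N(\phi,g)|\leq\|f-g\|,\qquad N(\Psi^*\phi,f)=N(\phi,\Psi_*f).
\end{equation}
We will use the following standard criterion.

\begin{lemma}\label{lem-erg}
If $N(\phi,f)=0$ for all $f\in L^1_0$, then $\phi_1$ is ergodic and almost every forward orbit of $\phi_1$ is dense.
\end{lemma}

\begin{proof}
Let $E$ be invariant under $\phi_1$ up to a null set. Then $\int_E(\phi_{km})_*f=\int_Ef$, so $|\int_Ef|\leq N(\phi,f)=0$ for all $f\in L^1_0$. Hence $E$ or its complement is null.

Now let $W$ be a non-empty open set, let $E:=\bigcup_{m\geq0}\phi_{-m}(W)$ and let $Z:=E\setminus\phi_{-1}(E)$. The sets $\phi_m(Z)$, $m\in\Z$, are pairwise disjoint. If $Z$ had positive measure, we could split it in two parts of positive measure, and their saturations would contradict ergodicity. So $E$ is invariant up to a null set, and it has full measure. It remains to let $W$ run through a countable base.
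\end{proof}

\subsection{Turbulence}
Let a Polish group act continuously on a Polish space. Let $\U$ be an open neighborhood of a point $p$, and let $\mathcal V$ be a neighborhood of the identity. The corresponding {\sl local orbit} of $p$ is the set of points that can be reached from $p$ in finitely many steps, each given by an element of $\mathcal V$, without leaving $\U$. The point $p$ is {\sl turbulent} if all its local orbits are somewhere dense. For the next result see \cite[Chapter 3]{Hj} and \cite{Ke}.

\begin{theorem}[Hjorth]\label{thm-hjorth}
Assume that every orbit is meager and that some turbulent point has a dense orbit. Then every Borel map to countable structures, whose values along each orbit are isomorphic, sends a dense $G_\delta$ set into one isomorphism class.
\end{theorem}

\subsection{Runge domains}
A domain $\Omega$ is {\sl Runge} in a larger domain $\Omega'$ if the holomorphic functions on $\Omega'$ are dense among those on $\Omega$. The next two results, from \cite[Theorem 2.1]{AL} and \cite{W2}, are needed only for Theorem \ref{main3}.

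\begin{theorem}[Anders\'en-Lempert]\label{thm-AL}
Let $D\subset\C^n$ be an open ball, $n\geq2$. An injective holomorphic map $D\to\C^n$ whose image is Runge in $\C^n$ is a limit on $D$ of automorphisms of $\C^n$.
\end{theorem}

\begin{theorem}[Wold]\label{thm-wold}
There is a domain in $\C^*\times\C$, biholomorphic to $\C^2$, which is Runge in $\C^*\times\C$ but not in $\C^2$.
\end{theorem}

\section{Piecewise translations which almost commute with $T$}\label{core}

Call an open set $U\subset\C$ {\sl simple} if all its components are simply connected. By Runge's theorem, polynomials are dense among the holomorphic functions on a simple set. The image of a simple set under an injective holomorphic function is simple.

\begin{definition}
Let $U$ be simple. A holomorphic map $H:\C^{n-1}\times U\to\C^n$ is {\sl admissible} if there are $\Psi_j\in\Aut(\C^n)$ such that
\[
\Psi_j\to H\ \text{ on }\C^{n-1}\times U\qquad\text{and}\qquad \Psi_j^*T\to T\ \text{ in }\F .
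\]
\end{definition}

Note that the second condition concerns all of $\C^n$, including the region where $H$ is not defined.

\subsection{Piecewise translations are admissible}

\begin{theorem}\label{thm-piece}
Let $S_1,\dots,S_\nu$ be translates of an open square in $\C$, with pairwise disjoint closures. Let $(a_k,c_k)\in\C^{n-1}\times\C$ be such that the squares $S_k+c_k$ also have pairwise disjoint closures. Then the map
\[
H(x,y):=(x+a_k,y+c_k),\qquad y\in S_k,\quad k=1,\dots,\nu,
\]
is admissible.
\end{theorem}

Let $\E$ be the set of finite compositions of the exponential function and of non-constant affine functions of one variable. The proof has three steps.

\subsubsection{Step 1: lifting the elements of $\E$}

\begin{lemma}\label{lem-rules}
Limits of admissible maps are admissible, and so are their compositions, when defined. If $U$ is simple, $a:U\to\C^{n-1}$ is holomorphic, $\alpha\neq0$ and $\beta\in\C$, then $(x+a(y),\alpha y+\beta)$ is admissible.
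\end{lemma}

\begin{proof}
Limits are handled by a diagonal argument. Let $H$ and $\tilde H$ be admissible, with sequences $\Psi_j$ and $\tilde\Psi_k$, and assume that $\tilde H\circ H$ is defined. For fixed $j$,
\[
(\tilde\Psi_k\circ\Psi_j)^*T=\Psi_j^*(\tilde\Psi_k^*T)\to\Psi_j^*T\qquad\text{as }k\to\infty .
\]
So, if $k(j)$ grows fast enough, the sequence $\tilde\Psi_{k(j)}\circ\Psi_j$ shows that $\tilde H\circ H$ is admissible. For the last assertion, approximate $a$ by polynomial maps. The resulting automorphisms commute with $T$.
\end{proof}

\begin{lemma}\label{lem-lift}
If $U$ is simple and $b\in\E$ is injective on $U$, then $(x,b(y))$ is admissible on $\C^{n-1}\times U$.
\end{lemma}

\begin{proof}
Write $b=b_r\circ\dots\circ b_1$, each factor being affine or the exponential. Since $b$ is injective on $U$, each $b_i$ is injective on $b_{i-1}\circ\dots\circ b_1(U)$, and this set is simple. By Lemma \ref{lem-rules} we may therefore assume that $b=\exp$.

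Let $\ell:\exp(U)\to U$ be the inverse of $b$. Choose polynomials $p_M$ such that $p_M-M\ell\to0$ on $\exp(U)$ as $M\to+\infty$. With the notation of Example \ref{ex-exp}, let
\[
\Psi_M(x,y):=(\xi-p_M(\eta),x_2,\dots,x_{n-1},\eta).
\]
This is $\Phi_M$ followed by an automorphism which commutes with $T$. Hence $\Psi_M^*T=\Phi_M^*T\to T$. By \eqref{eq-eta}, on a compact subset of $\C^{n-1}\times U$ the function $\eta$ eventually takes values in a fixed compact subset of $\exp(U)$, and $\ell(\eta)=y+O(M^{-2})$. Thus
\[
\xi-p_M(\eta)=x_1+My-M\ell(\eta)+o(1)=x_1+o(1),
\]
and $\Psi_M\to(x,e^y)$.
\end{proof}

\subsubsection{Step 2: polynomial vector fields are tangent to $\E$}

\begin{lemma}\label{lem-tangent}
For every polynomial $v$ there are $b_s\in\E$, $s>0$, such that
\[
b_s(y)=y+sv(y)+o(s)\qquad\text{as }s\to0,
\]
uniformly on compacta of $\C$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of polynomials with this property. Composing two families, we see that $\mathcal P$ is closed under sums. Conjugating by translations, we see that it is invariant under the substitutions $y\mapsto y-p$.

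Say that $k\geq2$ {\sl occurs} if some $g\in\E$ has the expansion $g(y)=y+cy^k+O(y^{k+1})$ with $c\neq0$. The function $e^y-1$ shows that $2$ occurs. Suppose that $k$ occurs, with function $g$, and choose $\omega$ with $\omega^{k-1}=-1$. Then
\[
\tilde g(y):=\omega^{-1}g(\omega g(y))=y+O(y^{k+1})
\]
belongs to $\E$. The entire function $g$ is not affine, so it is not injective. Then $\tilde g$ is not injective either, and it is not the identity. Hence some integer larger than $k$ occurs, and so arbitrarily large integers occur.

Let $k$ occur, let $\gamma\neq0$ and $s>0$, and choose $\delta$ with $c\delta^{k-1}=s\gamma$. Then
\[
\delta^{-1}g(\delta y)=y+s\gamma y^k+O(|\delta|^k)=y+s\gamma y^k+o(s).
\]
So $\gamma(y-p)^k\in\mathcal P$ for all $\gamma,p\in\C$. Every polynomial of degree at most $k$ is a finite sum of such terms.
\end{proof}

\begin{lemma}\label{lem-euler}
Let $v$ be a polynomial, and let $\vartheta_s$ be the local flow of $\dot y=v(y)$. If $\vartheta_s$ is defined on an open set $U$ for $0\leq s\leq1$, then $\vartheta_1$ is a limit on $U$ of elements of $\E$.
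\end{lemma}

\begin{proof}
Fix a compact subset of $U$, and an open disc which contains its trajectories up to time $1$. On this disc $\vartheta_s$ is $(1+Cs)$-Lipschitz for small $s$, and $b_s-\vartheta_s=o(s)$, with $b_s$ as in Lemma \ref{lem-tangent}. By induction on the number of steps, the $m$-th iterate of $b_{1/m}$ differs from $\vartheta_1$ on the compact set by at most $m(1+C/m)^m\,o(1/m)$, which tends to $0$.
\end{proof}

\subsubsection{Step 3: moving the squares}

\begin{lemma}\label{lem-move}
With $S_k$ and $c_k$ as in Theorem \ref{thm-piece}, the function equal to $y+c_k$ on $S_k$ is a limit on $\bigcup_kS_k$ of elements of $\E$.
\end{lemma}

\begin{proof}
Assume first that the compact convex sets $C_k:=\overline{S_k}+[0,1]c_k$ are pairwise disjoint. By Runge's theorem there are polynomials converging to $c_k$ on a neighborhood of $C_k$, for each $k$. Their time-one maps are eventually defined on $S_k$ and converge there to $y+c_k$. So Lemma \ref{lem-euler} applies.

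In general, let $p,p'\in\C^\nu$ be the tuples of centers of the initial and of the final squares. The set of tuples with distinct entries is open and connected, so it contains a path from $p$ to $p'$. Multiply this path by a number $\Lambda\geq1$ so large that the closed squares with those centers are disjoint all along it. Then join $p$ to $\Lambda p$ and $\Lambda p'$ to $p'$ by segments. We get a continuous motion during which the closed squares remain disjoint, hence uniformly separated. Subdividing it, we write the required function as a composition of finitely many functions of the kind already treated. Since $\E$ is closed under composition, the lemma follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm-piece}}
Apply Lemma \ref{lem-move} to slightly larger concentric squares, and let $b_j\in\E$ be the resulting sequence. For large $j$ we have $|b_j'-1|<1$ on each $S_k$, and the sets $b_j(S_k)$ are pairwise disjoint. So $b_j$ is injective on $U:=\bigcup_kS_k$, and $(x,b_j(y))$ is admissible by Lemma \ref{lem-lift}. By Lemma \ref{lem-rules} we can pass to the limit, and then precompose with $(x+a(y),y)$, where $a=a_k$ on $S_k$. \qed

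\subsection{Estimates on averages along the flow}

\begin{proposition}\label{prop-average}
For every $f\in L^1_0$ and $\epsilon>0$, the set $\{\phi\in\F:N(\phi,f)<4\epsilon\}$ is open and dense in $\F$.
\end{proposition}

\begin{proof}
The set is open by semicontinuity. By \eqref{eq-N} and Lemma \ref{lem-dense}, it is enough to show that $T$ is in its closure. We will cut $f$ into thin columns and place them in a row, in such a way that they almost cancel when a screw motion runs along the row.

Choose a step function $f'\in L^1_0$ with $\|f-f'\|<\epsilon$, of the form
\[
f'(x,y)=\sum_{i=1}^If_i(x)\mathbf 1_{Q_i}(y),
\]
where the $Q_i$ are distinct squares of one grid, each of area $A$. The function $u:=\sum_if_i$ has integral zero on $\C^{n-1}$. Let $\chi_R$ be the uniform probability density on a cube of side $R$ in $\C^{n-1}$. By dominated convergence,
\[
\|u*\chi_R\|\leq\int|u(a)|\,\|\chi_R(\cdot-a)-\chi_R\|\,dV(a)\to0\qquad\text{as }R\to+\infty .
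\]
Now $u*\chi_R$ is the mean over the cube of the continuous $L^1$-valued map $a\mapsto u(\cdot-a)$. Approximating it by a Riemann sum with $L=p^{2n-2}$ terms, we find $a_1,\dots,a_L\in\C^{n-1}$ such that
\begin{equation}\label{eq-folner}
\Bigl\|\frac1L\sum_{l=1}^Lu(\cdot-a_l)\Bigr\|<\frac{\epsilon}{A}.
\end{equation}

Since $L$ is a perfect square, we can divide each $Q_i$ into $L$ equal squares. Shrinking them slightly, we get translates $S_{il}$ of one open square $S$, of area at most $A/L$, with pairwise disjoint closures. We can assume that the function
\[
f''(x,y):=\sum_{i,l}f_i(x)\mathbf 1_{S_{il}}(y)
\]
satisfies $\|f'-f''\|<\epsilon$.

Number the pairs $(i,l)$ by $k=1,\dots,IL$, and fix a real $c$ larger than the diameter of $S$. Let $H$ be the piecewise translation which, on $\C^{n-1}\times S_{il}$, adds $a_l$ to $x$ and carries $S_{il}$ onto $S+kc$. Let $\tau(x,y):=(x,y+c)$. Then
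\[
g:=H_*f''=\sum_k\tau^k_*g_k,\qquad\text{where }g_k(x,y):=f_i(x-a_l)\mathbf 1_S(y).
\]
By \eqref{eq-folner},
\[
\Bigl\|\sum_kg_k\Bigr\|\leq\frac AL\Bigl\|\sum_lu(\cdot-a_l)\Bigr\|<\epsilon .
\]
The operators $P_q:=\frac1q\sum_{j=0}^{q-1}\tau_*^j$ have norm at most $1$, and $\|P_q(\tau^k_*g_k-g_k)\|\leq2k\|g_k\|/q$. Therefore $\|P_qg\|<\epsilon$ for large $q$. By Example \ref{ex-screw} we have $\sigma^{M,c}_M=\tau$, and hence
\[
N(\sigma^{M,c},g)<\epsilon\qquad\text{for every integer }M\geq1 .
\]

By Theorem \ref{thm-piece}, $H$ is admissible. Let $\Psi_j$ be a corresponding sequence, and let $\U$ be an open neighborhood of $T$. By \eqref{eq-cont} we can fix $j$ such that $\Psi_j^*T\in\U$ and $\|(\Psi_j)_*f''-g\|<\epsilon$. Then choose the integer $M$ so large that $\phi:=\Psi_j^*\sigma^{M,c}\in\U$. By \eqref{eq-N},
\[
N(\phi,f)\leq\|f-f''\|+\|(\Psi_j)_*f''-g\|+N(\sigma^{M,c},g)<4\epsilon. \qedhere
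\]
\end{proof}

\section{Proof of Theorem \ref{main1}, Theorem \ref{main2} and Theorem \ref{main3}}\label{proofs}

We denote by $B_R$ the open ball of radius $R$ centered at the origin.

\subsection{Proof of Theorem \ref{main1}}

\begin{lemma}\label{lem-seq}
Let $\{t_j\}\subset\C$ tend to infinity. For a generic $\phi\in\F$, the sequence $\{\phi_{t_j}\}$ has a subsequence converging to $\id$ and a subsequence converging to $\infty$.
\end{lemma}

\begin{proof}
Fix an integer $R\geq1$. The set of $\phi$ such that $\phi_{t_j}(\overline{B_R})\cap\overline{B_R}=\emptyset$ for some $j\geq R$ is open and contains $\T$, so it is dense. The set of $\phi$ such that $|\phi_{t_j}-\id|<1/R$ on $\overline{B_R}$ for some $j\geq R$ is open too. It contains the set
\[
\{\phi\in\F:\phi_{t_j}=\id\text{ for some }j\geq R\},
\]
which is invariant under conjugation and contains $\sigma^{t_j,0}$ for all large $j$. By Example \ref{ex-screw} and Lemma \ref{lem-dense}, it is dense. Now intersect all these open sets.
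\end{proof}

\begin{lemma}\label{lem-annuli}
For a generic $\phi\in\F$ and every non-empty open set $W\subset\C^n$, there are arbitrarily large $r$ such that
\begin{equation}\label{eq-return}
\phi_s(W)\cap W\neq\emptyset\qquad\text{whenever }r\leq|s|\leq2r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\U(W,R)$ be the set of $\phi\in\F$ which satisfy \eqref{eq-return} for some $r\geq R$. The condition $\phi_s(W)\cap W\neq\emptyset$ is open in $(s,\phi)$ and the annulus is compact, so $\U(W,R)$ is open. The set $W$ contains some $\{x_0\}\times\{|y-y_0|<\rho\}$. Then the flows $\psi^r$, $r\geq R$, of Example \ref{ex-period} belong to $\U(W,R)$, and they converge to $T$. Since $\Psi^*\U(W,R)=\U(\Psi^{-1}(W),R)$, Lemma \ref{lem-dense} shows that these sets are dense. Intersect them over $R\in\N$ and $W$ in a countable base.
\end{proof}

For each integer $R\geq1$, the set of $\phi\in\F$ such that $\phi_t(z)\neq z$ for $|z|\leq R$ and $1/R\leq|t|\leq R$ is open and contains $\T$. This gives (1). Property (2) is Lemma \ref{lem-seq} with $t_j=j$.

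By Proposition \ref{prop-average}, a generic $\phi$ satisfies $N(\phi,f)=0$ for all $f$ in a countable dense subset of $L^1_0$. By \eqref{eq-N} this holds for all $f\in L^1_0$, and Lemma \ref{lem-erg} gives (3).

Let $\phi$ satisfy (3) and the conclusion of Lemma \ref{lem-annuli}. Fix $t\neq0$ and non-empty open sets $W_1,W_2$. By (3) there is $s_0$ such that $W:=W_1\cap\phi_{-s_0}(W_2)$ is not empty. Take $r>|s_0|+|t|$ as in \eqref{eq-return}. The numbers $|mt-s_0|$, $m\geq1$, start below $r$, tend to infinity, and change by at most $|t|$ at each step. So $r\leq|mt-s_0|\leq2r$ for some $m$. Then there is $z\in W$ with $\phi_{mt-s_0}(z)\in W$, which gives $z\in W_1$ and $\phi_{mt}(z)\in W_2$. Hence the open set $\bigcup_{m\geq1}\phi_{-mt}(W_2)$ is dense. Intersecting over $W_2$ in a countable base gives (4). \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that $C$ is an invariant closed analytic curve, and let $z$ be a regular point of $C$. By (1), the map $t\mapsto\phi_t(z)$ is injective and sends $\D$ onto a neighborhood of $z$ in $C$. By (2), $\phi_{m_j}(z)$ lies in this neighborhood for large $j$, a contradiction.

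Suppose that $h$ is not constant. By (4) and Baire's theorem, some point $z$ has a dense forward orbit under $\phi_t$ which avoids the indeterminacy set of $h$. Then the forward orbit of $h(z)$ under $A$ is dense in the image of $h$, which is open. This is impossible, because a forward orbit of a M\"obius transformation either converges or lies in a circle.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $\phi$ be a flow. For a given sequence $\{t_j\}$, the property $\phi_{t_j}\to\id$ is preserved by topological conjugacy. Suppose it holds for some sequence tending to infinity. By Lemma \ref{lem-seq} it fails for a generic flow along that sequence, so the class of $\phi$ is meager. If it holds for no such sequence, the class of $\phi$ is meager by Theorem \ref{main1}(2).

By Theorem \ref{thm-hjorth}, it remains to prove that $T$ is turbulent. It is enough to consider neighborhoods $\U$ of $T$ which consist of the flows in $\F$ whose generator $G$ satisfies
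\[
\max_{\overline{B_R}}|G-e_1|<\epsilon,
\]
for some $R>0$ and $0<\epsilon<1$. Let $\phi=\Psi^*T\in\U$, so that $G(z)=(d\Psi_z)^{-1}e_1$. The automorphisms
\[
\Psi_r(z):=\frac{\Psi(rz)-\Psi(0)}{r}\quad(0<r\leq1),\qquad\Psi_0:=d\Psi_{z}|_{z=0},
\]
form a continuous path in $\Aut(\C^n)$. The generator of $\Psi_r^*T$ is $G(rz)$. Hence these flows stay in $\U$, and they join $\phi$ to the flow of the constant field $G(0)$.

For $0\leq r\leq 1$, let $A_r$ be the linear map which fixes $e_2,\dots,e_n$ and sends $e_1$ to $(1-r)e_1+rG(0)$. It is invertible because $\epsilon<1$. The flows $(A_r^{-1})^*T$ stay in $\U$, and they join $T$ to the flow of $G(0)$.

Subdividing the two paths finely, we see that $\phi$ is in the local orbit of $T$ determined by $\U$ and by any neighborhood of the identity. So this local orbit contains $\T\cap\U$, which is dense in $\U$. \qed

\subsection{Proof of Theorem \ref{main3}}
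A proper flow is free, since $\C$ has no non-trivial compact subgroup. Thus a proper flow on $\C^2$ makes $\C^2$ a holomorphic principal $\C$-bundle over a Riemann surface. This surface is contractible and has no non-constant bounded holomorphic function, so it is $\C$. The bundle is trivial because $H^1(\C,\mathcal O)=0$. This proves the first assertion.

Now let $n\geq3$ and $d:=n-1$. We write points of $\C^n$ as $(s,w)\in\C\times\C^d$, and we denote by $\widehat K$ the polynomial hull of a compact set $K$. Let $\Omega\subset\C^*\times\C^{d-1}$ be the product of the domain in Theorem \ref{thm-wold} with $\C^{d-2}$. It is biholomorphic to $\C^d$ and is not Runge in $\C^d$. Every holomorphic function on $\Omega$ is a limit of polynomials in the coordinates and in the reciprocal of the first coordinate. The next lemma is a variant of one in \cite{BF}.

\begin{lemma}\label{lem-hull}
Let $K\subset\C^d$ be a closed ball and let $p\notin K$. Then there is a biholomorphism $\theta:\C^d\to\Omega$ such that $\theta(p)\in\widehat{\theta(K)}$.
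\end{lemma}

\begin{proof}
Since $\Omega$ is pseudoconvex and not Runge in $\C^d$, it contains a compact set whose polynomial hull is not contained in $\Omega$ (see \cite[Theorem 2.7.3]{Ho}). So there is a biholomorphism $\theta_0:\C^d\to\Omega$ such that the hull $E$ of $\theta_0(\overline{B_1})$ is not contained in $\Omega$. The hull of a connected set is connected. Hence, for every $r>1$, the set $E$ meets the boundary $\theta_0(\partial B_r)$ of $\theta_0(B_r)$. The unitary group is transitive on spheres, so there is an affine automorphism $A$ with $A(K)=\overline{B_1}$ and $\theta_0(A(p))\in E$. Take $\theta:=\theta_0\circ A$.
\end{proof}

The map $\theta$ is not a limit of automorphisms of $\C^d$. The key observation is that this obstruction disappears, on any given ball, for a suitable lift of $\theta$ commuting with $T$.

\begin{lemma}\label{lem-runge}
Let $\theta=(\theta^1,\dots,\theta^d):\C^d\to\Omega$ be a biholomorphism, and let $D\subset\C^n$ be an open ball. For all large $M>0$, the injective map
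\[
\Theta(s,w):=\Bigl(s+\frac{M}{\theta^1(w)},\ \theta(w)\Bigr)
\]
is a limit on $D$ of automorphisms of $\C^n$.
\end{lemma}

\begin{proof}
Let $M>2\sup_D|s\,\theta^1(w)|$ and write $(\xi,\eta)=\Theta(s,w)$. Let $\mathcal A$ be the closure of the polynomials in $(\xi,\eta)$ in the algebra of holomorphic functions on $\Theta(D)$. On $\Theta(D)$ we have $|\xi\eta_1-M|<M/2$. Therefore
\[
\frac1{\eta_1}=\frac{\xi}{M}\sum_{k\geq0}\Bigl(1-\frac{\xi\eta_1}{M}\Bigr)^k\in\mathcal A .
\]
It follows that $s=\xi-M/\eta_1$ and the components of $w=\theta^{-1}(\eta)$ belong to $\mathcal A$. Polynomials in $(s,w)$ are dense among the holomorphic functions on $D$. Hence $\Theta(D)$ is Runge in $\C^n$, and Theorem \ref{thm-AL} applies.
\end{proof}

\subsubsection{Step 1: the orbit space}
Let $\{W_j\}_{j\geq1}$ be a base of non-empty open sets of $\C^d$. Suppose that $\theta_1,\dots,\theta_{j-1}$ have been chosen, and let $\gamma_j:=\theta_{j-1}\circ\dots\circ\theta_1$, with $\gamma_1=\id$. Choose $\theta_j$ by Lemma \ref{lem-hull}, for $p=\gamma_j(0)$ and a closed ball $K\subset\gamma_j(W_j)\setminus\{p\}$.

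Let $Y=\bigcup_jY_j$ be the increasing union of copies $Y_j$ of $\C^d$, where $Y_j$ is embedded in $Y_{j+1}$ by $\theta_j$. Let $f$ be holomorphic on $Y$, and regard $0$ and the $W_j$ as lying in $Y_1$. The restriction of $e^f$ to $Y_{j+1}$ is entire, so
\[
|e^{f(0)}|\leq\sup_{W_j}|e^f|\qquad\text{for all }j .
\]
Thus the real part of $f|_{Y_1}$ has a minimum at $0$, and $f$ is constant.

\subsubsection{Step 2: the bundle}
We choose inductively lifts $\Theta_j$ of $\theta_j$ as in Lemma \ref{lem-runge}, automorphisms $A_j$ of $\C^n$ with $A_1=\id$, and increasing radii $R_j\geq j+2$. Given $\Theta_1,\dots,\Theta_{j-1}$ and $A_j$, take $R_j$ so large that
\begin{equation}\label{eq-exhaust}
\Theta_{j-1}\circ\dots\circ\Theta_i(B_j)\subset A_j(B_{R_j-2})\qquad\text{for }1\leq i\leq j,
\end{equation}
the composition being the identity for $i=j$. Then take $\Theta_j$ to be a limit of automorphisms $\alpha_k$ on a ball containing $A_j(\overline{B_{R_j}})$. On that ball $\alpha_k^{-1}\circ\Theta_j\to\id$. So, for $A_{j+1}:=\alpha_k\circ A_j$ with $k$ large,
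\begin{equation}\label{eq-close}
|A_{j+1}^{-1}\circ\Theta_j\circ A_j-\id|<2^{-j-1}\qquad\text{on }B_{R_j}.
\end{equation}

Let $X=\bigcup_jX_j$ be the increasing union of copies $X_j$ of $\C^n$, where $X_j$ is embedded in $X_{j+1}$ by $\Theta_j$. Each $\Theta_j$ commutes with $T$, so $X$ carries a holomorphic action of $\C$ which equals $T$ on each $X_j$. The action is proper, because every compact set lies in one of the invariant open sets $X_j$. Its orbit space is $Y$. By Step 1, all invariant holomorphic functions on $X$ are constant.

\subsubsection{Step 3: the total space is $\C^n$}
The argument is the usual one for increasing unions of Runge domains (compare \cite{W1}). Let $\kappa_j:=A_j^{-1}:X_j\to\C^n$. By \eqref{eq-close} and induction on $k\geq j$, on the set $\kappa_j^{-1}(B_{R_j-1})$ we have
\[
|\kappa_k-\kappa_j|<\tfrac12\qquad\text{and}\qquad|\kappa_{k+1}-\kappa_k|<2^{-k-1}.
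\]
By \eqref{eq-exhaust}, every compact subset of $X$ lies in $\kappa_j^{-1}(B_{R_j-2})$ for all large $j$. Hence $\kappa_k$ converges to a holomorphic map $\kappa:X\to\C^n$, and $F_j:=\kappa\circ\kappa_j^{-1}$ satisfies $|F_j-\id|\leq1/2$ on $B_{R_j-1}$.

By the Cauchy estimates, the differential of $F_j-\id$ has norm at most $1/2$ on $B_{R_j-2}$, so $F_j$ is injective there. If $z_0\in B_{R_j-2}$, the map $z\mapsto z_0+z-F_j(z)$ sends the closed ball of center $z_0$ and radius $1/2$ into itself. By Brouwer's theorem it has a fixed point, so $z_0$ is in the image of $F_j$. Since $j$ is arbitrary, $\kappa$ is a biholomorphism from $X$ onto $\C^n$.

We have thus obtained a proper flow $\phi$ on $\C^n$ without non-constant invariant holomorphic functions. If it had a Koenigs function $h$, the components of $z\mapsto\phi_{-h(z)}(z)$ would be invariant, hence constant. Then $\C^n$ would be a single orbit, which is absurd. \qed

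\end{document}
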